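\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\coh}{\mathrm{H}}
\newcommand{\Sph}{\mathrm{S}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\betti}{\mathrm{b}}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title[Rationally elliptic 6--manifolds]{A short proof of the characterization of\\ rationally elliptic 6--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Herrmann's characterization of rational ellipticity for closed, simply connected 6--manifolds. Its five cases turn out to express a single condition on zero divisors in the complex cohomology ring. The proof needs neither the structure theory of elliptic spaces nor normal forms of cubics. The same condition also yields the classification over the reals.
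\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, simply connected manifold. One calls $M$ \emph{rationally elliptic} when the vector space $\pi_*(M)\otimes\Q$ has finite dimension, and \emph{rationally hyperbolic} otherwise. Much of the interest in this property goes back to a question, attributed to Bott, on whether nonnegative sectional curvature implies it (see \cite{GH82}).

Up to dimension five the Betti numbers decide whether $M$ is rationally elliptic. In dimension six the cup product matters as well, and the answer is the following theorem of Herrmann \cite[Theorem~1.2]{Her}.

\begin{thm}\label{thm:main}
Let $M$ be a closed, simply connected 6--manifold with Betti numbers $\betti_i$. Then $M$ is rationally elliptic precisely in the following cases:
\begin{enumerate}[label={\rm(\alph*)}]
\item $(\betti_2,\betti_3)=(0,0)$;
\item $(\betti_2,\betti_3)=(0,2)$;
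\item $(\betti_2,\betti_3)=(1,0)$;
\item $(\betti_2,\betti_3)=(2,0)$ and $\coh^2(M;\Q)$ generates $\coh^*(M;\Q)$;
\item $(\betti_2,\betti_3)=(3,0)$, $\coh^2(M;\Q)$ generates $\coh^*(M;\Q)$, and the space of quadratic relations among some basis $x_1,x_2,x_3$ of $\coh^2(M;\Q)$ has a basis which is a regular sequence in the polynomial ring $\Q[x_1,x_2,x_3]$.
\end{enumerate}
\end{thm}

Our purpose is to give a simpler proof. We obtain it by proving the following criterion at the same time.

\begin{thm}\label{thm:criterion}
Let $M$ be a closed, simply connected 6--manifold and let $W=\coh^2(M;\C)\oplus\coh^3(M;\C)$. Then $M$ is rationally elliptic if and only if
\begin{equation}\label{star}
\dim\{w\in W\mid aw=0\}\leq 1\quad\text{for every homogeneous } a\in W\setminus\{0\}.\tag{$*$}
\end{equation}
\end{thm}

The argument has three steps. If a class $a$ annihilates a plane in $W$, one can write down exponentially many independent classes in the cohomology of $\Omega M$. If no class does, linear algebra and a dimension count lead to (a)--(e). In these five cases the cohomology ring is an exterior algebra or a complete intersection, so the minimal model is finitely generated.

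Condition \eqref{star} is easy to test. As an illustration we recover the other six-dimensional results stated in the introduction of \cite{Her}, namely Theorems~1.3 and~1.4 and Corollary~1.5. The results of that paper in higher dimensions are not considered here.

\begin{thm}\label{thm:real}
Let $M$ be a closed, simply connected 6--manifold.
\begin{enumerate}[label={\rm(\roman*)}]
\item For $\betti_2\leq2$ there are exactly seven rationally elliptic real homotopy types, those of
\[\Sph^6,\ \ \Sph^3\times\Sph^3,\ \ \CP^3,\ \ \Sph^2\times\Sph^4,\ \ \CP^2\times\Sph^2,\ \ \CP^3\#\CP^3,\ \ \SU(3)/\T^2.\]
The rationally hyperbolic ones with $\betti_2\leq 2$ and $\betti_3=0$ are those of $(\Sph^2\times\Sph^4)\#(\Sph^2\times\Sph^4)$ and $\CP^3\#(\Sph^2\times\Sph^4)$.
\item For $\betti_2=3$, the manifold $M$ is rationally elliptic exactly when $\betti_3=0$ and its real cubic form is, up to equivalence, one of
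\begin{gather*}
xyz,\quad z(x^2+y^2),\quad z(x^2+y^2-z^2),\quad x(x^2+y^2\pm z^2),\\
x^3\pm3x^2z-3y^2z,\quad x^3+y^3+z^3+6\sigma xyz\ \ (\sigma\neq0,1,-\tfrac12).
\end{gather*}
\end{enumerate}
\end{thm}

Herrmann's proof of Theorem~\ref{thm:main} is the only proof of the full statement known to us. It starts from the possible degrees of the rational homotopy groups, which Pavlov \cite{Pav} derived from the structure theory of Halperin \cite{Hal} and Friedlander--Halperin \cite{FrH}. Case (d) is then settled by computing the cohomology of a five-parameter family of Sullivan algebras, applying Sullivan's realization theorem, and matching the family with normal forms of rational binary cubics. We use none of these steps. We keep two general tools from that proof, Miller's formality theorem and the Koszul complex, and we add the bar construction.

The related results of Amor\'os--Biswas \cite{AB}, DeVito \cite{DeV} and Terzi\'c \cite{Ter} also rest on the structure theory of elliptic spaces. For K\"ahler threefolds with $\betti_2=2$ and $\betti_3=0$, the proof of \cite[Proposition~4.4]{AB} already deduces ellipticity from a presentation as a complete intersection, found there by means of the hard Lefschetz theorem. Loop space decompositions for certain six-dimensional complexes with these Betti numbers are given in \cite[Section~4]{BCHST}.

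The individual ingredients of our proof are known. Paternain and Petean \cite{PP} used the Eilenberg--Moore theorem to detect exponential growth of loop space homology for 5--manifolds. The cocycles in Lemma~\ref{lem:words} come from the diagonal part of the bar construction, familiar from Priddy's work \cite{Pri}. The dimension count in Lemma~\ref{lem:list} is a standard one for Hessians of cubics (see \cite{BFP}). Case (d) of Lemma~\ref{lem:models} contains a direct proof of an instance of Sylvester's theorem that the apolar ideal of a binary form is a complete intersection (see \cite{IK}). Our contribution is the criterion \eqref{star} and the observation that it accounts for all of Theorem~\ref{thm:main}.

Section~\ref{sec:prelim} states the standard facts that we use. Theorems~\ref{thm:main} and~\ref{thm:criterion} are proved in Section~\ref{sec:rational}, and Theorem~\ref{thm:real} is deduced in Section~\ref{sec:real}.

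\section{Preliminaries}\label{sec:prelim}

From now on $M$ is a closed, simply connected 6--manifold with a fixed orientation.

\subsection{Rational homotopy theory}
Our general reference is \cite{FHT}.

\subsubsection{Formality}
Miller \cite{Mil} proved that closed, simply connected manifolds of dimension at most six are formal. Thus a minimal Sullivan algebra $(\Lambda V,d)$ with a quasi-isomorphism to $(\coh^*(M;\Q),0)$ is the minimal model of $M$. In that case $V^k\cong\Hom(\pi_k(M),\Q)$, so $M$ is rationally elliptic if $\dim V<\infty$.

\subsubsection{Loop spaces}
By the Cartan--Serre theorem, $\coh^*(\Omega M;\Q)$ is a free graded commutative algebra with $\dim\pi_{k+1}(M)\otimes\Q$ generators in each degree $k\geq1$ (see \cite[\S16]{FHT}). If $r=\dim\pi_*(M)\otimes\Q$ is finite, counting monomials gives
\begin{equation}\label{eq:growth}
\sum_{j\leq n}\betti_j(\Omega M)\leq(n+1)^r\quad\text{for all }n.
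\end{equation}

The \emph{bar construction} on $H=\coh^*(M;\C)$ is the complex $BH=\bigoplus_{n\geq0}(H^{>0})^{\otimes n}$. The word $[h_1|\cdots|h_n]=h_1\otimes\dots\otimes h_n$ has degree $\sum_i(|h_i|-1)$, and
\[d[h_1|\cdots|h_n]=\sum_{i=1}^{n-1}\pm[h_1|\cdots|h_ih_{i+1}|\cdots|h_n].\]
The signs will play no role. By the theorem of Adams and Eilenberg--Moore \cite{Ada,EM}, the bar construction on the cochain algebra of a simply connected space of finite type computes the cohomology of its loop space. As $M$ is formal, the cochain algebra may be replaced by $H$. Hence, as graded vector spaces,
\begin{equation}\label{eq:bar}
\coh^*(\Omega M;\C)\cong\coh^*(BH).
\end{equation}

\subsubsection{Regular sequences}
Let $R=\Q[x_1,\dots,x_n]$ have generators of positive even degrees, and let $f_1,\dots,f_n\in R$ be homogeneous of positive degrees. The sequence is \emph{regular} if multiplication by $f_i$ is injective on $R/(f_1,\dots,f_{i-1})$ for each $i$. We use three textbook facts (see \cite[\S32]{FHT}, \cite[\S\S16--17]{Mat} and \cite[\S3]{Sta}).
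\begin{enumerate}[label={\rm(R\arabic*)}]
\item The sequence is regular if $0$ is the only common zero of the $f_i$ in $\C^n$.
\item If it is regular, then $\dim_\Q R/(f_1,\dots,f_n)=\prod_i|f_i|/|x_i|$.
\item If it is regular, then the Koszul complex $R\otimes\Lambda(y_1,\dots,y_n)$, with $dx_i=0$ and $dy_i=f_i$, maps quasi-isomorphically onto $R/(f_1,\dots,f_n)$.
\end{enumerate}
When the $f_i$ have no linear terms, the Koszul complex is a minimal Sullivan algebra with $2n$ generators.

\subsection{Cohomology rings of 6--manifolds}
Poincar\'e duality shows that $\betti_1=\betti_5=0$, that $\betti_4=\betti_2$, and that $\betti_3$ is even. It also identifies the dual of $H^4$ with $H^2$. The transpose $\mu^*$ of the cup product $\mu\colon\Sym^2H^2\to H^4$ then sends $a\in H^2$ to the symmetric bilinear form
\[F_a(u,v)=\langle auv,[M]\rangle,\qquad u,v\in H^2.\]
By duality again, the radical of $F_a$ is $\{u\in H^2\mid au=0\}$. So for $\betti_3=0$ condition \eqref{star} reads
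\begin{equation}\label{eq:rank}
\rank F_a\geq\betti_2-1\quad\text{for all }a\in H^2\setminus\{0\}.
\end{equation}

\section{Six-dimensional manifolds}

\subsection{The rational case (proof of Theorems~\ref{thm:main} and~\ref{thm:criterion})}\label{sec:rational}

\begin{lem}\label{lem:words}
If $M$ is rationally elliptic, then \eqref{star} holds.
\end{lem}

\begin{proof}
Suppose that \eqref{star} fails for $a$. The annihilator of $a$ is graded, so there are linearly independent homogeneous $u_0,u_1\in W$ with $au_0=au_1=0$. The $2^k$ words
\[[a|u_{i_1}|a|u_{i_2}|\cdots|a|u_{i_k}],\qquad i_1,\dots,i_k\in\{0,1\},\]
are linearly independent and have degree at most $4k$. They are cocycles in $BH$, because neighbouring letters have product zero.

All their letters lie in $W=H^2\oplus H^3$, whereas a coboundary is a sum of words each having a letter in $H^{\geq4}$. So they remain linearly independent in cohomology. By \eqref{eq:bar} we get $\sum_{j\leq4k}\betti_j(\Omega M)\geq2^k$ for all $k$, which contradicts \eqref{eq:growth}.
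\end{proof}

\begin{lem}\label{lem:list}
If \eqref{star} holds, then $M$ satisfies one of {\rm(a)--(e)}.
\end{lem}

\begin{proof}
If there is a class $0\neq a\in H^3$, then $aW\subset H^5\oplus H^6\cong\C$, so \eqref{star} gives $\betti_2+\betti_3\leq2$. Since $\betti_3$ is even, this is case (b). If $\betti_3=0$ and $\betti_2\leq1$, we are in case (a) or (c).

Now let $\betti_3=0$ and $b=\betti_2\geq2$. By \eqref{eq:rank} the map $\mu^*\colon a\mapsto F_a$ is injective, so $\mu$ is surjective. As $H^6=H^2\cdot H^4$, the cohomology is generated in degree two, over $\C$ and hence over $\Q$. For $b=2$ this is case (d).

For $b=3$ the rational quadratic relations form a space of dimension $6-3=3$. A basis $f_1,f_2,f_3$ of it spans $\ker\mu$ over $\C$. Suppose that the $f_i$ have a common zero $p\neq0$ in $\C^3=(H^2)^*$. Evaluation at $p$ is then a linear form on $\Sym^2H^2$ vanishing on $\ker\mu$, so it equals $\mu^*(a)$ for some $a\neq0$. This means that $F_a(u,v)=p(u)p(v)$ has rank one, contrary to \eqref{eq:rank}. By (R1) the sequence $f_1,f_2,f_3$ is regular, and we are in case (e).

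Finally, $b\geq4$ is impossible. A symmetric form of rank $b-2$ on $\C^b$ is given by a plane, its radical, and a nondegenerate form on the quotient. These forms therefore make up a family of dimension
\[2(b-2)+\binom{b-1}{2}=\binom{b+1}{2}-3.\]
Thus, in the projective space of all symmetric forms, the closed subvariety of forms of rank at most $b-2$ has codimension at most three. By the projective dimension theorem \cite[Theorem~I.7.2]{Har} it meets every linear subspace of dimension at least three. The $F_a$ form such a subspace, of dimension $b-1$, and this contradicts \eqref{eq:rank}.
\end{proof}

\begin{lem}\label{lem:models}
If $M$ satisfies one of {\rm(a)--(e)}, then $M$ is rationally elliptic.
\end{lem}

\begin{proof}
Let $A=\coh^*(M;\Q)$. In case (b), $A$ is an exterior algebra on two generators, so it is its own minimal model. In the other cases we show that $A\cong\Q[x_1,\dots,x_n]/(f_1,\dots,f_n)$ for a regular sequence without linear terms. This suffices, by (R3) and formality.

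In case (a), $A\cong\Q[z]/(z^2)$ with $|z|=6$. In case (c) let $x$ span $A^2$. By Poincar\'e duality, $A\cong\Q[x]/(x^4)$ if $x^2\neq0$, and $A\cong\Q[x,z]/(x^2,z^2)$ with $|z|=4$ if $x^2=0$.

In case (d) write $A=R/I$ with $R=\Q[x_1,x_2]$, and let subscripts on $R$ and $I$ denote polynomial degree. Then $\dim I_2=1$ and $\dim I_3=3$, so $I_2=\Q f$ and $I_3=fR_1\oplus\Q g$ for some $f$ and $g$. Since $f$ does not divide $g$, a nonconstant common factor $\ell$ of $f$ and $g$ would be linear. We would have $I_3\subset\ell R_2$, with equality because both spaces have dimension three. Then $\ell A^4=0$, contradicting Poincar\'e duality. Hence $f$ and $g$ are coprime, and so they form a regular sequence. The surjection $R/(f,g)\to A$ is an isomorphism, since by (R2) both sides have dimension six.

In case (e) the given regular sequence consists of $6-3=3$ quadrics $f_1,f_2,f_3$. The surjection $\Q[x_1,x_2,x_3]/(f_1,f_2,f_3)\to A$ is an isomorphism, since by (R2) both sides have dimension eight.
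\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:criterion}]
Lemmas~\ref{lem:words}, \ref{lem:list} and~\ref{lem:models} form a cycle of implications between rational ellipticity, condition \eqref{star} and the list (a)--(e). So the three are equivalent.
\end{proof}

\subsection{The real case (proof of Theorem~\ref{thm:real})}\label{sec:real}

The \emph{real cubic form} of $M$ is the polynomial $\Phi(v)=\langle v^3,[M]\rangle$ on $\coh^2(M;\R)$, taken up to linear changes of variables. Knowing $\betti_3$ and $\Phi$ amounts to knowing the real cohomology ring and hence, by formality, the real homotopy type. The derivative of $\Phi$ in the direction $a$ is the quadratic form $3F_a(v,v)$.

Theorem~\ref{thm:real} refers to the normal forms of McKay \cite[Lemmas~3 and~4]{McK}, which we take as quoted in \cite{Her}. The equivalence classes of real binary cubics are represented, without repetition, by
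\begin{equation}\label{eq:binary}
0,\quad x^3,\quad x^2y,\quad x^3+y^3,\quad x^2y-xy^2.
\end{equation}
Those of real ternary cubics are represented by the forms in Theorem~\ref{thm:real}(ii), the forms $x^3+y^3+z^3+6\sigma xyz$ with $\sigma\in\{0,1\}$, five forms not involving $z$, and the forms $x(xz-y^2)$ and $x^3-3y^2z$.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
For $\betti_2\leq1$ the claims follow from Theorem~\ref{thm:main} and the four rings found in cases (a)--(c) of Lemma~\ref{lem:models}. For $\betti_2\geq2$ ellipticity forces $\betti_3=0$. So we assume $\betti_3=0$ and test \eqref{eq:rank}.

(i) The forms \eqref{eq:binary} belong, in this order, to
\[(\Sph^2\times\Sph^4)\#(\Sph^2\times\Sph^4),\ \ \CP^3\#(\Sph^2\times\Sph^4),\ \ \CP^2\times\Sph^2,\ \ \CP^3\#\CP^3,\ \ \SU(3)/\T^2.\]
For the last one, use Borel's presentation $\R[u,v]/(u^2+uv+v^2,u^2v+uv^2)$ of its cohomology \cite{Bor}. For $\betti_2=2$, condition \eqref{eq:rank} says that the two partial derivatives of $\Phi$ are linearly independent. This fails for the first two forms and holds for the other three.

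(ii) For $\betti_2=3$, condition \eqref{eq:rank} says that $\rank F_a\leq1$ only for $a=0$. It fails for the forms not involving $z$, for $x(xz-y^2)$ and for $x^3-3y^2z$, since there $\partial\Phi/\partial z$ equals $0$, $x^2$ and $-3y^2$, respectively.

The condition is unaffected by complex changes of variables. Over $\C$, the forms $xyz$ and $z(x^2+y^2)$ are equivalent to $6xyz$, while $z(x^2+y^2-z^2)$ and $x(x^2+y^2\pm z^2)$ are equivalent to $x^3+6xyz$. The substitution $x=u+v$, $y=\sqrt{\pm1}\,(u-v)$ turns $x^3\pm3x^2z-3y^2z$ into $u^3+v^3+3uv(u+v\pm4z)$, which is equivalent to $x^3+y^3+6xyz$. So all remaining forms have the shape $\alpha x^3+\beta y^3+\gamma z^3+6\sigma xyz$, where either $(\gamma,\sigma)=(0,1)$, or $\alpha=\beta=\gamma=1$ and $\sigma$ is real. For $a=(r,s,t)$ we have
\[F_a=\begin{pmatrix}\alpha r&\sigma t&\sigma s\\ \sigma t&\beta s&\sigma r\\ \sigma s&\sigma r&\gamma t\end{pmatrix}.\]

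If $(\gamma,\sigma)=(0,1)$, the principal $2\times2$ minors are $-r^2$, $-s^2$ and $\alpha\beta rs-t^2$. They vanish simultaneously only for $a=0$, so \eqref{eq:rank} holds.

Let $\alpha=\beta=\gamma=1$. For $\sigma=0$ and $\sigma=1$, the vectors $(1,0,0)$ and $(1,1,1)$, respectively, give rank one. Conversely, suppose that $\sigma\neq0$ and $\rank F_a\leq1$ for some $a\neq0$. The nonprincipal minors give
\[r^2=\sigma st,\qquad s^2=\sigma rt,\qquad t^2=\sigma rs.\]
If one coordinate of $a$ vanished, all three would. So $rst\neq0$, and multiplying the equations gives $\sigma^3=1$, that is, $\sigma=1$.
\end{proof}

\end{document}
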